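\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}{{\hat d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{No Pruning Needed: A Short Analysis of Unified Private Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupr\'e la Tour, Henzinger and Saulpic reduced private clustering, in many privacy models at once, to private summation. Their proof rests on a long analysis of a noisy version of the greedy algorithm of Mettu and Plaxton. We give a short proof of their main theorem. We analyze the same greedy algorithm in about one page, with a single geometric lemma and no pruning procedure. The near-optimal approximation ratio follows from one lemma on noisy histograms. That lemma also boosts the success probability for every $(k,z)$-clustering objective, where the original argument was specific to $k$-means.
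\end{abstract}

\section{Introduction}
When the points of a dataset describe people, even a list of cluster centers can disclose something about one of them. Differential privacy (DP) \cite{DMNS06} limits such disclosure. It comes in several models, depending on who is trusted with the data and on whether the data changes over time, and clustering algorithms were at first designed for one model at a time.

Dupr\'e la Tour, Henzinger and Saulpic \cite{DHS24} showed that a single reduction serves the central, local, shuffle and continual observation models. At its heart is the recursive greedy algorithm of Mettu and Plaxton \cite{MP03}, run with noisy choices. The algorithm takes a few lines, but its analysis is long. The sequences of balls that it visits are pruned by an iterative procedure until they are disjoint, and the remaining balls are then matched to optimal centers. Several more layers are needed to reach a near-optimal ratio. This raises the following question:

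\begin{center}
\fbox{Does the reduction have a proof as simple as its algorithm?}
\end{center}

We give such a proof.

\subsection{Our Results}
The input is a multiset $P$ of at most $n$ points in the unit ball $X$ of $\R^d$, where $n\ge 2$ and $k\le n$ are public. For a set $S$ of centers, $\cost(P,S)=\sum_{p\in P}\dist(p,S)^z$, and $\opt$ is the least cost of $k$ centers. The case $z=2$ is $k$-means. Let $w^*$ be the constant ratio of any non-private approximation algorithm. Set $\kappa_2=1$, and $\kappa_z=2^z$ for $z\neq2$. Hidden constants may depend on $z$ and $w^*$. Unless stated otherwise, $z\ge1$ and $L=\lceil\log_2 n\rceil$.

The following is the main theorem of \cite{DHS24} (Informal Theorem 1.1 there), in precise form. The two summation problems are defined in Section~\ref{sec:models}.

\begin{theorem}\label{thm:main}
Let $\theta\ge1$, $\alpha\in(0,1/4]$ and $\beta\in(0,1/2]$.
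\begin{enumerate}
\item[(a)] Suppose a private procedure solves repeated max summation with error $\theta$, with probability at least $2/3$. Then $O(\log^2(1/\beta))$ calls to it yield, with probability at least $1-\beta$, at most $k$ centers of cost at most
\[O(1)\cdot\opt+O\big((k+\log(1/\beta))\,\theta\big).\]
\item[(b)] Suppose a private procedure solves generalized summation, for $n^{O_\alpha(\log 2k)}$ sets and frequency $L$, with error $\theta$, with probability at least $2/3$. Then $O(\log(1/\beta))$ non-adaptive calls to it yield, with probability at least $1-\beta$, at most $k$ centers of cost at most
\[w^*(\kappa_z+\alpha)\cdot\opt+(2k)^{O_\alpha(1)}\polylog(n)\cdot\theta.\]
\end{enumerate}
\end{theorem}

In (b), $\theta$ is an $\ell_2$-error in $\R^d$, so it includes the factor $\sqrt d$ of the informal statement. That statement refers to three formal ones: Theorem 3.4, Theorem 4.3 and Lemma F.1 of \cite{DHS24}. Their approximation guarantees are proved here as Theorem~\ref{thm:greedy}, Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:central}. For $z\ne2$, part (b) is stronger than the original, whose error is polynomial in $1/\beta$.

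The only substantial result that we import for Theorem~\ref{thm:main} is the dimension reduction of \cite{MMR19}. It is a black box in \cite{DHS24} too, and part (a) does not use it. Table~\ref{tab} compares the two proofs, and Appendix~\ref{app:previous} discusses earlier work.

\begin{table}[ht]
\centering
\caption{The steps of the two proofs.}\label{tab}
\begin{tabular}{lll}
\toprule
Step & In \cite{DHS24} & Here\\
\midrule
From cost to values & inner and outer parts of clusters & one pointwise inequality\\
Finding disjoint balls & iterative pruning (four lemmas) & disjoint by definition\\
Comparing values & two geometric arguments & Lemma~\ref{lem:next}\\
Near-optimal ratio & greedy, bicriteria step, structured clusters & Lemma~\ref{lem:sketch}\\
Success probability & variance identity, for $z=2$ & Lemma~\ref{lem:sketch} again, for all $z$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Brief Overview}
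The greedy algorithm finds each center by following a sequence of shrinking balls of large value. As in \cite{MP03}, its cost is controlled by the values of $k$ balls, one around each optimal center. These are charged to $k$ disjoint balls that contain no optimal center, and the difficulty is to find the latter.

We define them directly. \emph{In each sequence, take the ball that follows the last one to meet an optimal center or a later sequence.} By definition, these balls are disjoint and avoid the optimal centers. They also have large value. Whichever of the two obstacles the previous ball met, a small valuable ball lay nearby, and the algorithm could have moved toward it.

Part (b) does not need the greedy algorithm. Following \cite{IP11,CGKM21,GHK23}, we refine a hierarchy of grids at its heaviest cells and obtain a small weighted copy of the projected data. Clustering this copy gives a candidate solution. Independent copies then estimate the cost of each candidate.

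\subsection{Privacy Models and Summation}\label{sec:models}
A mechanism $\mathcal M$ is $(\eps,\delta)$-DP if $\Pr[\mathcal M(P)\in\mathcal E]\le e^\eps\Pr[\mathcal M(P')\in\mathcal E]+\delta$ for every event $\mathcal E$ and all $P,P'$ that differ by adding or removing one point. The other models impose the same inequality on a transcript or on a stream of outputs. Our reductions read the data only through the following two problems.

\paragraph{Repeated max summation.} A query is a finite public family of functions $f:X\to[0,1]$. An answer has error $\theta$ if it is a member of the family that maximizes $\sum_{p\in P}f(p)$ up to an additive $\theta$. One call answers either the successive queries made in $k$ rounds of Algorithm~\ref{alg:greedy}, or a single query with two functions. It has error $\theta$ if all its answers do. The problem is described informally in \cite{DHS24}, and this is the reading we fix. The two-function queries serve only to boost the success probability.

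\paragraph{Generalized summation.} An instance consists of public sets $G\subseteq X$ and a public function $f:X\to X$. It has frequency $b$ if each point of $X$ lies in at most $b$ sets. A call has error $\theta$ if it estimates every sum $\sum_{p\in P\cap G}f(p)$ within Euclidean distance $\theta$. Counting is the case where $f$ is a constant unit vector.

Calls use independent randomness. The algorithms of Theorem~\ref{thm:main} are therefore private in any model that allows public randomness, composition and post-processing. With $t$ calls and a total budget $(\eps,\delta)$, the parameter $\theta$ is the error at budget $(\eps/t,\delta/t)$. This split accounts for the factor $\log(1/\beta)$ in Theorem 4.3 of \cite{DHS24}.

\section{Two Building Blocks}\label{sec:blocks}
This section collects the tools for moving to a low dimension and back. They are not used in Section~\ref{sec:greedy}, and the two lemmas are proved in Appendix~\ref{app:blocks}. We also use the following consequence of convexity, for $a,b\ge0$:
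\begin{equation}\label{eq:tri}
(a+b)^z\le(1+\alpha)^{z-1}a^z+(1+1/\alpha)^{z-1}b^z.
\end{equation}

\subsection{Projecting the data}
For a partition $\calP=(P_1,\dots,P_k)$, possibly with empty parts, let $\cost(\calP)=\sum_j\min_c\sum_{p\in P_j}\|p-c\|^z$. Let $\pi$ be a $\hd\times d$ matrix of independent $N(0,1/\hd)$ entries.

\begin{theorem}[{\cite[Theorem 1.3]{MMR19}}]\label{thm:mmr}
There is $\hd=O(\alpha^{-2}\log(k/\alpha))$ such that, for every finite subset of $\R^d$, the following holds with probability at least $0.99$. For all partitions $\calP$ of the set into $k$ parts, $\cost(\pi\calP)$ and $\cost(\calP)$ are within a factor $1+\alpha$ of each other.
\end{theorem}

Fix this $\hd$. Let $Y\subset\R^\hd$ be the ball of radius $\Lambda=2\sqrt{\ln(300n)}$ around the origin.

\begin{lemma}\label{lem:proj}
Fix $P$ and a nonempty set $S\subset X$ of at most $k$ centers. With probability at least $0.9$, all of the following hold:
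\begin{enumerate}
\item[(i)] $\cost(\pi\calP)$ and $\cost(\calP)$ are within a factor $1+\alpha$, for all partitions $\calP$ of $P$ into $k$ parts;
\item[(ii)] $\cost(\pi P,\pi S)$ and $\cost(P,S)$ are within a factor $1+\alpha$;
\item[(iii)] $\pi P$ and $\pi S$ lie in $Y$.
\end{enumerate}
\end{lemma}
We call such a $\pi$ \emph{good}. When no set $S$ is specified, take $S=\{0\}$.

\subsection{Lifting a partition}
As in \cite{CGKM21,DHS24}, we turn a partition into centers by taking noisy means.

\begin{lemma}\label{lem:lift}
Let $\calP=(P_1,\dots,P_k)$ partition $P$. Let $n_j\in\R$ and $s_j\in\R^d$ be within $\eta$ of $|P_j|$ and $\sum_{p\in P_j}p$ respectively, and let $c_j$ minimize $\|n_jc-s_j\|$ over $c\in X$. Then
\[\cost(P,\{c_1,\dots,c_k\})\le(1+\alpha)^{z-1}\kappa_z\cost(\calP)+O_\alpha(k\eta).\]
\end{lemma}

\section{The Greedy Algorithm without Pruning}\label{sec:greedy}
We keep the algorithm of \cite{DHS24}, including its constants. For $\ell=1,\dots,L$, fix a finite net $N_\ell\subset X$, independent of $P$, such that every point of $X$ is within $2^{-\ell}/2$ of $N_\ell$. The \emph{balls of level $\ell$} are the closed balls $B(x,2^{-\ell})$ with $x\in N_\ell$. We write $t_+=\max(t,0)$.

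\begin{definition}
Let $B=B(x,r)$ be a ball of some level. Its \emph{value} is $\val(B)=\sum_{p\in P}(r-\dist(p,x))_+^z$. Its \emph{children} are the balls $B(y,r/2)$ of the next level with $\dist(x,y)\le10r$. A center $c$ \emph{forbids} $B$ if $\dist(x,c)\le100r$, and $B$ is \emph{available} as long as no chosen center forbids it.
\end{definition}

\begin{algorithm}[ht]
\caption{Recursive greedy with error $\theta$ \cite{MP03,DHS24}}\label{alg:greedy}
\begin{algorithmic}[1]
\FOR{$i=1,2,\dots$, as long as some ball is available}
\STATE Start a sequence $\sigma_i$ with an available ball $H_i$ whose value is largest up to $\theta$.
\STATE Until level $L$ is reached, append a child of the last ball whose value is largest up to $\theta$.
\STATE Choose the center $c_i$ of the last ball of $\sigma_i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Every choice in lines 2 and 3 is a max summation query. Let $C_k$ consist of the first $k$ centers, or of all centers if the algorithm stops earlier.

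\begin{theorem}\label{thm:greedy}
For all $z>0$, $\theta\ge0$, $L\ge1$ and $k\ge1$, every run of Algorithm~\ref{alg:greedy} satisfies
\[\cost(P,C_k)\le810^z\big(2\,\opt+2k\theta+n2^{-zL}\big).\]
\end{theorem}

For $z\ge1$, $\theta\ge1$ and $L=\lceil\log_2n\rceil$, this is $O(\opt+k\theta)$, for all $k$ simultaneously.\footnote{Theorem 3.4 of \cite{DHS24} is stated for all $z>0$. For $z<1$, the same bound follows with $L=\lceil(\log_2n)/z\rceil$. Extra levels are necessary in that range: $n$ copies of a point at distance $\Omega(1/n)$ from $N_L$ have $\opt=0$, while the algorithm pays $\Omega(n^{1-z})$.}

\subsection{One geometric lemma}
For $B=B(x,r)$, write $20B=B(x,20r)$. A child $B'$ of $B$ satisfies $20B'\subseteq20B$, because $10r+20(r/2)=20r$. Hence
\begin{equation}\label{eq:nest}
\text{all balls that follow $B$ in a sequence lie inside $20B$.}
\end{equation}

\begin{lemma}\label{lem:next}
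Let $A=B(a,\rho)$ be a ball of $\sigma_i$, and let $B=B(x,r)$ be a ball that $c_i$ does not forbid. If $A$ meets $20B$, then $r\le\rho/4$, and $A$ has a successor in $\sigma_i$ of value at least $\val(B)-\theta$.
\end{lemma}
\begin{proof}
We have $\dist(a,x)\le\rho+20r$, and $\dist(a,c_i)\le20\rho$ by \eqref{eq:nest}. Thus $100r<\dist(x,c_i)\le21\rho+20r$, which gives $r<\rho/2$. Radii are powers of two, so $r\le\rho/4$. In particular, $A$ is not of level $L$.

Take a ball $B(y,\rho/2)$ of the next level with $\dist(x,y)\le\rho/4$. It is a child of $A$, since $\dist(a,y)\le\rho+5\rho+\rho/4$. Its value is at least $\val(B)$, since every point $p$ satisfies
\[\rho/2-\dist(p,y)\ge\rho/4-\dist(p,x)\ge r-\dist(p,x).\]
The child chosen by the algorithm is worse by at most $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:greedy}}
Let $\Gamma$ be an optimal set of exactly $k$ centers. We may assume $\Gamma\subset X$, since projecting a center onto $X$ does not increase its distance to any input point.

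\paragraph{From cost to values.} Fix $\gamma\in\Gamma$. If $\dist(\gamma,C_k)\le101\cdot2^{-L}$, set $v_\gamma=0$. Then $\dist(p,C_k)\le\dist(p,\gamma)+101\cdot2^{-L}$ for every $p$.

Otherwise, some level has a radius $r$ with $101r<\dist(\gamma,C_k)\le202r$. Take a ball $B_\gamma=B(x,r)$ of that level with $\dist(x,\gamma)\le r/2$, and set $v_\gamma=\val(B_\gamma)$. This ball contains $\gamma$, and no center of $C_k$ forbids it. Every $p$ satisfies $r/2\le\dist(p,\gamma)+(r-\dist(p,x))_+$, and so
\[\dist(p,C_k)\le\dist(p,\gamma)+202r\le405\dist(p,\gamma)+404\,(r-\dist(p,x))_+.\]

For each $p\in P$, take the inequality given by its nearest $\gamma$, apply $(a+b)^z\le2^z(a^z+b^z)$, and sum:
\begin{equation}\label{eq:upper}
\cost(P,C_k)\le810^z\Big(\opt+\sum_{\gamma\in\Gamma}v_\gamma+n2^{-zL}\Big).
\end{equation}
It remains to show that $\sum_\gamma v_\gamma\le\opt+2k\theta$. If the algorithm stops before round $k$, then every ball is forbidden and all $v_\gamma$ are zero. So assume it performs $k$ rounds. The balls $B_\gamma$ are available throughout these rounds, and therefore
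\begin{equation}\label{eq:head}
\val(H_j)\ge v_\gamma-\theta\qquad\text{for all $j\le k$ and $\gamma\in\Gamma$.}
\end{equation}

\paragraph{One witness per round.} Let $U_j$ be the union of the balls of $\sigma_j$. Call a ball of $\sigma_i$ \emph{blocked} if it meets
\[\Gamma\cup U_{i+1}\cup\dots\cup U_k.\]
Let $A_i$ be the last blocked ball of $\sigma_i$, and let the \emph{witness} $W_i$ be its successor. If no ball of $\sigma_i$ is blocked, let $W_i=H_i$. If the final ball is blocked, let $W_i=\emptyset$, with value $0$.

By definition, $W_i$ lies in $U_i$ and misses $\Gamma\cup U_{i+1}\cup\dots\cup U_k$. So the witnesses are pairwise disjoint and miss $\Gamma$. A point $p$ in $W_i=B(x,r)$ is thus at distance at least $r-\dist(p,x)$ from $\Gamma$, and
\begin{equation}\label{eq:lower}
\sum_{i=1}^k\val(W_i)\le\cost(P,\Gamma)=\opt.
\end{equation}

\paragraph{Each witness pays for one center.} There are three kinds of rounds.
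\begin{enumerate}
\item No ball of $\sigma_i$ is blocked. By \eqref{eq:head}, $\val(W_i)\ge v_\gamma-\theta$ for \emph{every} $\gamma$.
\item $A_i$ meets $U_j$ for some $j$ with $i<j\le k$. By \eqref{eq:nest}, $A_i$ meets $20H_j$. Also $c_i$ does not forbid $H_j$, which was available in round $j$. Lemma~\ref{lem:next} and \eqref{eq:head} give $\val(W_i)\ge\val(H_j)-\theta\ge v_\gamma-2\theta$ for \emph{every} $\gamma$.
\item $A_i$ misses $U_{i+1}\cup\dots\cup U_k$, and so contains some $\gamma_i\in\Gamma$. Then $\val(W_i)\ge v_{\gamma_i}-\theta$. This is trivial if $v_{\gamma_i}=0$, and is Lemma~\ref{lem:next} with $B=B_{\gamma_i}$ otherwise.
\end{enumerate}
The centers $\gamma_i$ in rounds of the third kind are distinct, because $\gamma_i$ lies in $U_i$ and in none of $U_{i+1},\dots,U_k$. Hand out the remaining centers of $\Gamma$ to the remaining rounds, one each. Summing over the rounds and using \eqref{eq:lower} gives $\sum_\gamma v_\gamma\le\opt+2k\theta$. Together with \eqref{eq:upper}, this proves the theorem.\qed

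\subsection{Proof of Theorem~\ref{thm:main}(a)}
Run $k$ rounds of Algorithm~\ref{alg:greedy} independently $t=\lceil\log_3(2/\beta)\rceil$ times. With probability at least $1-\beta/2$, some run has error $\theta$, and hence cost $O(\opt+k\theta)$.

To compare two solutions $S$ and $S'$, query the functions $1-(\dist(\cdot,S)/2)^z$ and $1-(\dist(\cdot,S')/2)^z$, and take the majority of $O(\log(t/\beta))$ calls. If the costs differ by more than $2^z\theta$, the cheaper solution wins with probability at least $1-\beta/(2t)$. Scan the $t$ solutions, comparing each with the current winner. With probability at least $1-\beta/2$, the final winner costs at most $2^zt\theta$ more than the best of them.\qed

\section{Near-Optimal Ratio from the Heaviest Cells}\label{sec:hist}
For $\ell=1,\dots,L$, let $\rho_\ell=\Lambda2^{-\ell}$, and cut $Y$ along the grid $(\rho_\ell/\sqrt\hd)\mathbb Z^\hd$ using half-open cubes. The nonempty pieces are the \emph{cells of level $\ell$}. Each has diameter at most $\rho_\ell$, and for $\ell<L$ it splits into at most $2^\hd$ cells of the next level.

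A ball of radius $R$ has volume at most $(5R/\sqrt\hd)^\hd$. Comparing volumes, a ball of radius $t\rho_\ell$ meets at most $(5t+5)^\hd$ cells of level $\ell$. In particular, there are $n^{O(\hd)}$ cells in all. Set $K=k\lceil5/\alpha+5\rceil^\hd$.

\begin{algorithm}[ht]
\caption{Private sketch}\label{alg:sketch}
\begin{algorithmic}[1]
\STATE Draw $\pi$. The sets $X\cap\pi^{-1}(G)$, over all cells $G$, have frequency $L$.
\STATE Call generalized summation twice on these sets, to get a noisy count $n_G$ and a noisy sum $s_G\in\R^d$ of the input points in each. Round $n_G$ to the nearest integer in $[0,n]$.
\STATE Make all cells of level $1$ active.
\FOR{$\ell=1,\dots,L-1$}
\STATE Split the $K$ active cells of level $\ell$ with largest $n_G$ (all of them, if there are fewer), and make their subcells active.
\ENDFOR
\STATE The \emph{leaves} are the active cells that were not split. For each leaf $G$, put $n_G$ copies of a fixed point $q_G\in G$ in the multiset $Q$.
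\end{algorithmic}
\end{algorithm}

The leaves partition $Y$, and there are at most $N=2^\hd KL$ of them. If the counting call succeeds, each rounded count has error at most $2\theta$. Set
\[E=kN\Lambda^z\theta=(2k)^{O_\alpha(1)}\polylog(n)\cdot\theta.\]
We write $a\lesssim b$ for $a\le(1+O(\alpha))\,b+O(\alpha)\,\opt+O_\alpha(E)$, and $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$. These relations may be chained a constant number of times.

\subsection{What the sketch preserves}
\begin{lemma}\label{lem:sketch}
Suppose that $\pi$ is good and the counting call succeeds. Then every $g:Y\to[0,2\Lambda]$ that is $1$-Lipschitz on each leaf satisfies $\sum_{p\in P}g(\pi p)^z\approx\sum_{q\in Q}g(q)^z$.
\end{lemma}
\begin{proof}
Let $\hat\Gamma\subset Y$ be an optimal set of $k$ centers for $\pi P$. Its cost is at most $(1+\alpha)\opt$ by Lemma~\ref{lem:proj}(i). Fix $\ell<L$. Call a cell of level $\ell$ \emph{near} if it has a point within $\rho_\ell/\alpha$ of $\hat\Gamma$, and \emph{far} otherwise. At most $K$ cells are near.

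If level $\ell$ has a leaf, then exactly $K$ of its cells were split. So we can pair each near leaf with its own split far cell. The leaf holds at most $4\theta$ more points of $\pi P$ than its partner. Hence the leaves of level $\ell$ hold at most $4K\theta$ more points than the far cells, that is, at most
\[\big|\{p\in P:\rho_\ell<\alpha\dist(\pi p,\hat\Gamma)\}\big|+4K\theta\]
points. Multiply by $\rho_\ell^z$ and sum the geometric series in $\ell$. The leaves of level $L$ add at most $n\rho_L^z\le\Lambda^z$. Writing $q(p)=q_G$ for the leaf $G$ containing $\pi p$, we get
\[\sum_{p\in P}\|\pi p-q(p)\|^z\le2\alpha^z\cost(\pi P,\hat\Gamma)+(4K\theta+1)\Lambda^z.\]
Since $(1+1/\alpha)^{z-1}\alpha^z=O(\alpha)$, inequality \eqref{eq:tri} gives $\sum_pg(\pi p)^z\approx\sum_pg(q(p))^z$. Replacing the true counts by the noisy ones changes the last sum by at most $2\theta N(2\Lambda)^z$.
\end{proof}

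\subsection{Proof of Theorem~\ref{thm:main}(b)}
\paragraph{A sketch produces a candidate.} Run the non-private algorithm on $Q$, and project its centers onto $Y$ to get a set $T$. Assign each leaf $G$ to the center of $T$ nearest to $q_G$. This partitions the leaves into $k$ groups. Add up the $n_G$ and the $s_G$ in each group, and let the candidate $S$ be the set of centers given by Lemma~\ref{lem:lift}.

With probability at least $0.9\cdot(2/3)^2=0.4$, the matrix $\pi$ is good and both calls succeed. The groups then induce a partition $\calP$ of $P$. Apply Lemma~\ref{lem:sketch} twice, first with the distance to the assigned center and then with the distance to $\hat\Gamma$:
\[\cost(\calP)\le(1+\alpha)\cost(\pi\calP)\lesssim\cost(Q,T)\le w^*\cost(Q,\hat\Gamma)\lesssim w^*\opt.\]
Lemma~\ref{lem:lift}, with $\eta=2N\theta$, now gives $\cost(P,S)\lesssim\kappa_zw^*\opt$.

\paragraph{A fresh sketch evaluates a candidate.} Fix a candidate $S$ and draw an independent sketch. With probability at least $0.9\cdot2/3=0.6$, the matrix $\pi$ is good for $S$ and the counting call succeeds. Lemma~\ref{lem:sketch} with $g=\dist(\cdot,\pi S)$, followed by Lemma~\ref{lem:proj}(ii), then gives
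\[\cost(Q,\pi S)\approx\cost(\pi P,\pi S)\approx\cost(P,S).\]

\paragraph{Choosing the best.} Draw $2t$ independent sketches, and use the first $t$ to produce candidates. Score each candidate by the median of its estimates from the other $t$ sketches, and output the candidate of least score.

Except with probability $0.6^t$, some candidate has cost $\lesssim\kappa_zw^*\opt$. By Hoeffding's inequality and a union bound, except with probability $te^{-t/50}$, a majority of the estimates of every candidate are accurate, and hence so is its score. For a suitable $t=O(\log(1/\beta))$, both events hold with probability at least $1-\beta$. The output then costs at most $(\kappa_zw^*+O(\alpha))\opt+O_\alpha(E)$. Dividing $\alpha$ by a constant gives the stated bound. The $4t$ calls depend only on the random matrices, so they are non-adaptive.\qed

The same sketches serve every $k'\le k$, since only the post-processing changes.

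\section{Low Additive Error in the Central Model}\label{sec:central}
In the central model, the choices of Algorithm~\ref{alg:greedy} can be made by the exponential mechanism \cite{MT07}. Lemma~\ref{lem:next} also helps with privacy: it shows that a point lies in at most one chosen ball of each level. The argument of \cite{GLM10} for private set cover then applies to all choices at once. Let $\eps,\delta\in(0,1)$. The following two statements are proved in Appendix~\ref{app:central}.

\begin{lemma}\label{lem:priv}
Let $\eps'=\eps/(4\ln(e/\delta))$. If each choice in Algorithm~\ref{alg:greedy} picks an eligible ball $B$ with probability proportional to $\exp(\eps'\val(B))$, then the list of chosen balls is $(\eps,\delta)$-DP.
\end{lemma}

\begin{corollary}\label{cor:central}
There is an $(\eps,\delta)$-DP algorithm that returns, with probability at least $2/3$, at most $k$ centers of cost $O(1)\cdot\opt+k\sqrt d\,\polylog(n/\delta)/\eps$.
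\end{corollary}

\section{Conclusion}
For the recursive greedy algorithm, meeting a later sequence and meeting an optimal center have the same consequence: the next ball is valuable. Treating the two events together makes pruning unnecessary, and the argument uses only the triangle inequality and the covering property of nets. We have not revisited the running times, the model-specific summation protocols or the parallel algorithm of \cite{DHS24}.

\appendix
\section{Previous Proofs and What We Take from Them}\label{app:previous}
\paragraph{The greedy algorithm.} The value function, the plan of charging to disjoint balls that avoid the optimum, and the comparison with a child that the algorithm could have chosen are due to Mettu and Plaxton \cite{MP03}. Nets, forbidden balls and additive errors come from \cite{DHS24}. Both papers obtain disjointness by pruning, and both compare values once for the pruning and again for the matching. Our contribution is the direct definition of the witnesses, and a single comparison lemma that covers both uses.

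The closest later work is by Dupr\'e la Tour and Saulpic \cite{DS26}, and it serves as a template in \cite{FNRS26}. It simplifies the \emph{algorithm}, replacing values by approximate counts in order to gain speed. Its errors are multiplicative, and its outline of the correctness proof follows the plan of \cite{MP03}, with the construction of the matching as the main step.

\paragraph{Histograms.} To reach the ratio $w^*$, \cite{DHS24} runs the greedy algorithm with many more than $k$ centers, applies the bicriteria bound of \cite{Ngu20}, and rewrites the clusters as unions of predetermined sets. Section~\ref{sec:hist} returns instead to the scheme of Chang, Ghazi, Kumar and Manurangsi \cite{CGKM21} for $k$-means: project, refine a tree using noisy counts, cluster the leaves, and lift by noisy means. They compute a threshold at each level. The simpler rule of keeping a fixed number of cells is used in the plane by Ghazi et al.\ \cite{GHK23}, building on Indyk and Price \cite{IP11}, and Lemma~\ref{lem:sketch} adapts their idea. What we add is the observation that this one lemma both produces and evaluates solutions, for every $z$.

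\paragraph{Other ingredients.} The factor $2^z$ for means is from \cite{DHS24}, and we reprove it below. Pinning a center by adding many copies of it and boosting by medians are standard devices. The probabilistic part of Lemma~\ref{lem:priv} is the argument of \cite{GLM10}, which was applied to clustering in \cite{CNX21,DHS24}.

\section{Missing Proofs of Section~\ref{sec:blocks}}\label{app:blocks}
\begin{proof}[Proof of Lemma~\ref{lem:proj}]
We show that each item holds with probability at least $0.99$. Recall that if each event of a sequence has probability at least $0.99$, then with probability at least $0.99$ infinitely many of them occur.

(i) Apply Theorem~\ref{thm:mmr} to a sequence of sets of distinct points converging to the multiset $P$. For a fixed $\pi$, both costs are continuous in the points, so the inequalities pass to the limit.

(ii) Apply (i), which holds for multisets of any size, to $P$ together with $M$ copies of each $s\in S$, for $M=1,2,\dots$ An assignment $a:P\to S$ defines a partition in which the copies of $s$ join $a^{-1}(s)$. As $M\to\infty$, the optimal center of this part tends to $s$, so the cost of the partition tends to $\sum_p\|p-a(p)\|^z$. Likewise, its projected cost tends to $\sum_p\|\pi p-\pi a(p)\|^z$. With probability at least $0.99$, these limits are within a factor $1+\alpha$ for all $a$. Now minimize over $a$.

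(iii) For $x\in X$, the moment generating function of the $\chi^2$ distribution gives
\[\E\,e^{\|\pi x\|^2/4}\le\big(1-1/(2\hd)\big)^{-\hd/2}\le\sqrt2.\]
So $\Pr[\|\pi x\|>\Lambda]\le\sqrt2/(300n)$. Take a union bound over the at most $2n$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\mu\in X$ be the mean of a nonempty part $P_j$. Then $\|n_jc_j-s_j\|\le\|n_j\mu-s_j\|\le2\eta$, and so $|P_j|\,\|c_j-\mu\|\le4\eta$. Since $\|c_j-\mu\|\le2$, we get $|P_j|\,\|c_j-\mu\|^z=O(\eta)$. By \eqref{eq:tri},
\[\sum_{p\in P_j}\|p-c_j\|^z\le(1+\alpha)^{z-1}\sum_{p\in P_j}\|p-\mu\|^z+O_\alpha(\eta).\]
For $z=2$, the mean is the optimal center. In general, let $c$ be an optimal center of $P_j$. Jensen's inequality gives $|P_j|\,\|\mu-c\|^z\le\sum_{p\in P_j}\|p-c\|^z$, and hence
\[\sum_{p\in P_j}\|p-\mu\|^z\le2^{z-1}\sum_{p\in P_j}\big(\|p-c\|^z+\|\mu-c\|^z\big)\le2^z\sum_{p\in P_j}\|p-c\|^z.\]
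Summing over $j$ proves the lemma.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:central}}\label{app:central}
\begin{proof}[Proof of Lemma~\ref{lem:priv}]
Let $P'$ be $P$ with one more point $p$, and let $u_t$ be the contribution of $p$ to the value of the $t$-th chosen ball. Suppose that $p$ lies in a ball $A$ of $\sigma_i$ and in a ball of $\sigma_j$, with $j>i$. Then $A$ meets $20H_j$. By the radius bound of Lemma~\ref{lem:next}, which does not depend on $\theta$, all balls of $\sigma_j$ are smaller than $A$. So $p$ lies in at most one chosen ball per level, and $\sum_tu_t\le\sum_\ell2^{-z\ell}\le1$ in every run.

The eligible balls depend only on the earlier choices. Let $\E_t$ denote expectation on input $P$ given the first $t-1$ choices, and let $\mu_t=\E_tu_t$. For every run,
\[\frac{\Pr_{P'}[\text{run}]}{\Pr_P[\text{run}]}=\prod_t\frac{e^{\eps'u_t}}{\E_t\,e^{\eps'u_t}}.\]
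This ratio is at most $e^{\eps'}$. Since $e^x\le1+2x$ on $[0,1]$, it is at least $\exp(-2\eps'\sum_t\mu_t)$.

Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\E_t\,e^{\mu_t/2-u_t}\le1$. Thus $\exp\sum_t(\mu_t/2-u_t)$ has expectation at most $1$ on input $P$. By Markov's inequality, $\sum_t\mu_t\le2\ln(e/\delta)$ except with probability $\delta$. Outside this exceptional event, the ratio is at least $e^{-\eps}$. This proves both directions of the privacy inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:central}]
Draw $\pi$ with $\alpha=1/5$. Run $k$ rounds of the algorithm of Lemma~\ref{lem:priv} on the points $\pi p/\Lambda$ that lie in the unit ball of $\R^\hd$. Take each $N_\ell$ to be a maximal $2^{-\ell}/2$-separated set, so that there are $m=n^{O(\hd)}$ balls. A choice loses more than $\theta$ with probability at most $me^{-\eps'\theta}$. So with probability at least $0.99$, all of the at most $kL$ choices have error
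\[\theta=\ln(100kLm)/\eps'=\polylog(n/\delta)/\eps.\]
Let $\calP$ group the points $p$ by the chosen center nearest to $\pi p/\Lambda$. If $\pi$ is also good, Theorem~\ref{thm:greedy} and Lemma~\ref{lem:proj}(i) give $\cost(\calP)=O(\opt+k\Lambda^z\theta)$.

Once the centers are fixed, the vector of sizes and sums of the parts has $\ell_2$-sensitivity at most $\sqrt2$. Adding independent Gaussian noise of standard deviation $\tau=3\sqrt{\ln(1.25/\delta)}/\eps$ to each coordinate is therefore $(\eps,\delta)$-DP \cite[Theorem A.1]{DR14}. With probability at least $0.99$, every size and sum has error $\eta=O(\tau\sqrt{d\log2k})$. Lemma~\ref{lem:lift} then gives the stated cost, with overall probability at least $0.88$. The algorithm is $(2\eps,2\delta)$-DP, and halving both parameters completes the proof.
\end{proof}

\end{document}
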